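\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Entropic transfer operators at vanishing regularization]{Entropic transfer operators at vanishing regularization: resonances of attractors and spurious cycles of horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entropic transfer operators are Markov approximations of a dynamical system that can be computed from trajectory data. Their large eigenvalues are used to detect metastable and cyclic behaviour. We determine what these eigenvalues represent, as the regularization $\eps$ tends to zero, for every mixing $C^2$ hyperbolic attractor with its SRB measure, which is typically singular. In an annulus $\theta\le|z|\le1$ that depends neither on $\eps$ nor on the rate of mixing, they converge to the Ruelle--Pollicott resonances, with multiplicities and at a polynomial rate. One trajectory of length about $\eps^{-D/2}$ suffices, where $D$ is an intrinsic dimension of the measure. The SRB property cannot be dropped: for an exponentially mixing planar horseshoe, the method reports spurious cycles of length proportional to $|\log\eps|$, and its eigenvalues accumulate on the whole unit circle.
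\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Let $F$ be a map with an invariant probability measure $\mu$. Its \emph{transfer operator} $T$ moves densities forward by one time step. In applications, $T$ is replaced by a matrix computed from data, and eigenvalues of modulus close to one are read as evidence for almost invariant sets or almost cyclic behaviour \cite{DJ}. For a chaotic map this reading needs justification. If $F$ is invertible and mixing, the spectrum of $T$ on $L^2(\mu)$ is the whole unit circle, and $1$ is its only eigenvalue. The slow modes are described instead by the \emph{Ruelle--Pollicott resonances} \cite{Pol,Rue87}, the poles of the generating functions of correlations.

Junge, Matthes and Schmitzer \cite{JMS} proposed to compose $T$ with an entropic optimal transport plan, which blurs on the length scale $\sqrt\eps$. The resulting \emph{entropic transfer operator} is compact, Markov and preserves $\mu$. Its discretization on $N$ data points needs no mesh. They proved convergence of the spectrum as $N\to\infty$ for fixed $\eps$, and they related this spectrum to the dynamics for rotations of the torus. They asked how the scales of the dynamics, the blur and the data are related in other systems, and whether the required $N$ is governed by the dimension of the support of $\mu$. Bi, Sarrazin, Schmitzer and Stier \cite{BSSS} obtained rates in $N$. They also treated the limit $\eps\to0$ when $T$ itself has a H\"older kernel, which excludes deterministic maps.

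For a strange attractor, the limit $\eps\to0$ is not covered by the theory of stochastic stability. The entropic blur lives on the attractor. Its drift is in general as large as its width, and it changes on that same scale, following the gaps of the fractal. It is therefore not a smooth noise, and it can carry information from the finest stable scales back into the unstable direction.

\subsection{Contribution and outline}

We show that this feedback is harmless for SRB measures, and that it can close the spectral gap for other measures.

For every mixing $C^2$ hyperbolic attractor, the eigenvalues of the entropic transfer operator in a fixed annulus converge to the resonances (Theorem~\ref{thm:main}). No resonance in the annulus is missed, and no spurious eigenvalue appears there. In particular, the spectral gap is uniform in $\eps$. We assume no bunching or conformality, and no doubling property of $\mu$.

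The same holds for the matrix of \cite{JMS} computed from one typical trajectory, cut at a close return, of length at least $\eps^{-(D+\eta)/2}$ (Theorem~\ref{thm:data}). Here $\eta>0$ is arbitrary, and $D$ is any exponent such that balls of radius $r$ centred on the attractor have mass at least a constant times $r^D$. This answers the two questions above for hyperbolic attractors.

For an affine horseshoe with its measure of maximal entropy, the conclusion fails (Theorem~\ref{thm:horseshoe}). There the entropic operator has about $|\log\eps|$ almost equally spaced eigenvalues within $O(1/|\log\eps|)$ of the unit circle, although correlations decay as fast as we please. So large eigenvalues do not in general reflect macroscopic dynamics, even with infinite data.

Sections~\ref{sec:hyp} and~\ref{sec:ot} collect facts on attractors and on entropic self-transport. Section~\ref{sec:conv} treats the limit $\eps\to0$, Section~\ref{sec:data} the discretization, and Section~\ref{sec:horseshoe} the horseshoe. Related work is discussed in Section~\ref{sec:comp}.

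\subsection{General hypotheses and notations}

Except in Section~\ref{sec:horseshoe}, $F$ is a $C^2$ diffeomorphism from an open subset of $\R^d$ onto its image, $\cX$ is a topologically mixing hyperbolic attractor of $F$ that is not a point, and $\mu$ is its SRB measure. Attractors on a compact smooth submanifold of Euclidean space, and in particular mixing Anosov maps, are included. Indeed, after adding dummy coordinates, such a map extends to a tubular neighbourhood by a normal contraction. The transport cost is $|x-y|^2$.

We write $Th=h\circ F^{-1}$ and $\langle\varphi,\psi\rangle=\int\varphi\psi\dd\mu$, and we put
\[
\delta=\sqrt\eps,\qquad \ell=\log(1/\delta).
\]
All estimates are for sufficiently small $\eps$. The constant $C$ may depend on the system, but not on $\eps$. A quantity is \emph{negligible} if it is $O(\delta^m)$ for every $m$.

\section{Background on hyperbolic attractors}\label{sec:hyp}

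\subsection{The SRB measure}

There is an invariant splitting $\R^d=E^u_x\oplus E^s_x$ over $\cX$, and there are constants $C_0$ and $\lambda<1<\Lambda$ with
\[
\|DF^j|_{E^s}\|,\ \|DF^{-j}|_{E^u}\|\le C_0\lambda^j\quad(j\ge0),\qquad \|DF^{\pm1}\|<\Lambda\quad\text{on }\cX .
\]
These constants also bound the angle between $E^u$ and $E^s$ from below. The bundle $E^u$ is $\alpha$-H\"older for some $\alpha\in(0,1]$. We use the following classical facts \cite{Bow,KH,Rue76,You}.

\smallskip
\noindent(F1) \emph{Local coordinates.} For each $x\in\cX$, a neighbourhood of $x$ in $\cX$ of uniform size is a disjoint union of unstable plaques
\[
Y_x(a,\sigma)=x+a+h_x(a,\sigma),\qquad a\in E^u_x,\ |a|\le r_0,\quad \sigma\in\Sigma_x\subset E^s_x .
\]
Here $h_x$ takes values in $E^s_x$, is uniformly $C^2$ in $a$, and satisfies $h_x(0,\sigma)=\sigma$. In these coordinates $\mu=\rho_x(a,\sigma)\dd a\,\nu_x(\mathrm d\sigma)$, where $\rho_x(0,\sigma)=1$ and $\log\rho_x$ is uniformly Lipschitz in $a$.

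\smallskip
\noindent(F2) \emph{Lower mass bound.} There is $D$ with $\mu(B(x,r))\ge C^{-1}r^D$ for all $x\in\cX$ and $r\le1$.

\smallskip
\noindent(F3) \emph{Exponential $\psi$-mixing.} There is a Markov partition whose cylinders on the coordinates $[-k,k]$ have diameter at most $C\lambda^k$. If two events depend on coordinates separated by a gap of length $m$, then
\[
|\mu(A\cap B)-\mu(A)\mu(B)|\le Ce^{-m/C}\mu(A)\mu(B).
\]

\smallskip
Fact (F2) follows from the Gibbs property, for instance with $D=2d\log\Lambda/|\log\lambda|$. We fix any admissible $D$. The admissible exponents are invariant under bi-Lipschitz maps, so they do not depend on the embedding. If $\mu$ has a positive continuous density on a closed submanifold, one can take $D$ to be its dimension.

We note two consequences of (F1). H\"older continuity of $E^u$ gives
\begin{equation}\label{eq:flat}
|Y_x(a,\sigma)-x-a-\sigma|\le C(|a|+|\sigma|)^{1+\alpha}.
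\end{equation}
Next, let $\pi_x$ be the orthogonal projection onto $E^u_x$, and put $\nabla^uf=\pi\nabla f$. A partition of unity and the divergence theorem on plaques give a bounded vector field $V$ with
\begin{equation}\label{eq:ibp}
\int\nabla^uf\dd\mu=\int fV\dd\mu\qquad\text{for all $f$ that are $C^1$ near $\cX$.}
\end{equation}

\subsection{Resonances}

For $|z|>1$ let $\cR(z)=\sum_{j\ge0}z^{-j-1}T^j$. We use the theorem of Pollicott and Ruelle \cite{Pol,Rue87} in the following form; see also \cite[Theorem 1.2]{GL08} for smoother maps.

\smallskip
\noindent(F4) There is $\vartheta<1$, depending only on $\lambda$ and $\alpha$, such that $(\varphi,\psi)\mapsto\langle\varphi,\cR(z)\psi\rangle$ extends meromorphically to $|z|>\vartheta$, with values in the bounded bilinear forms on $\Lip(\cX)$. The residues have finite rank.

\smallskip
The poles are the \emph{resonances}. We denote the residue at $z_0$ by $\Pi_{z_0}$ and call its rank the \emph{multiplicity}. The only resonance on the unit circle is $1$, and it is simple. Since $\cR(z)T=z\cR(z)-I$, we have
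\begin{equation}\label{eq:res}
\operatorname{Res}_{z_0}\,z^k\langle\varphi,\cR(z)\psi\rangle=\Pi_{z_0}(\varphi,T^k\psi)\qquad(k\in\Z).
\end{equation}

We call a number \emph{structural} if it depends only on $d,C_0,\lambda,\Lambda,\alpha$ and $D$. The rate of mixing is not among these parameters.

\section{Background and estimates for entropic self-transport}\label{sec:ot}

\subsection{The kernel}

The entropic plan from $\mu$ to itself is the unique coupling with a density of product form relative to the Gaussian kernel. It can be written symmetrically \cite{JMS,BSSS}:
\[
g(x,y)=u(x)k(x,y)u(y),\qquad k(x,y)=e^{-|x-y|^2/\eps},\qquad \int g(x,y)\dd\mu(y)=1 .
\]
The last equation extends $u$ to a smooth positive function on $\R^d$. Let $Gf(x)=\int g(x,y)f(y)\dd\mu(y)$. This operator is Markov, and it is self-adjoint and positive semidefinite on $L^2(\mu)$. The entropic transfer operator of \cite{JMS} and its transpose are
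\[
T_\eps=GT,\qquad K_\eps=T^{-1}G .
\]

\begin{lemma}\label{lem:kernel}
Let $\cX_\delta$ be the $\delta$-neighbourhood of $\cX$.
\begin{enumerate}
\item[(a)] On $\cX_\delta$ we have $C^{-1}\delta^{d/2}\le u\le C\delta^{-D-d/2}$.
\item[(b)] For $x,y\in\cX_\delta$ with $|x-y|\ge\delta\ell$, the value $g(x,y)$ is negligible. Moreover $|\nabla\log u|\le C\ell/\delta$ on $\cX_\delta$.
\item[(c)] The operator $H$ with kernel $g(x,y)e^{|x-y|^2/2\eps}$ has norm at most $C_d$ on $L^2(\mu)$, where $C_d\ge1$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a cube of side $\delta$. For $x\in Q$ we have $1\ge e^{-d}u(x)\int_Qu\dd\mu$, and hence
\begin{equation}\label{eq:cube}
\int_Qu^2\dd\mu\le e^d .
\end{equation}
Summing over cubes gives $\int u\dd\mu\le C\delta^{-d/2}$. This yields the lower bound in (a), because $1/u(x)=\int k(x,y)u(y)\dd\mu(y)$. Inserting the lower bound and (F2) into the same formula yields the upper bound.

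Part (b) follows from (a) and from $\nabla\log u(x)=2\eps^{-1}\int(x-y)g(x,y)\dd\mu(y)$.

By \eqref{eq:cube}, the block of $H$ between two grid cubes $Q,Q'$ has norm at most $e^de^{-\dist(Q,Q')^2/2\eps}$. Schur's test on the grid gives (c).
\end{proof}

In particular,
\begin{equation}\label{eq:Gbounds}
\|G\|_{L^2\to\Lip}\le\delta^{-2D-d-2},\qquad \|\nabla Gf\|_1\le\frac{C\ell}\delta\|f\|_1,\qquad \|Gf-f\|_\infty\le C\delta\ell\|f\|_{\Lip}.
\end{equation}

\subsection{Stability of the scaling}

The symmetric Sinkhorn equation linearizes to $I+G$, which is well conditioned on $L^2$ by positivity, cf.\ \cite{WR}. We need a bound in the supremum norm.

\begin{lemma}\label{lem:inverse}
Let $Pf(x)=\int p(x,y)f(y)\dd m(y)$ be a Markov operator on $C(\cX)$, where $m(\cX)\le2$ and the kernel $p\le\delta^{-C}$ is continuous, symmetric and positive semidefinite. Then $\|(I+P)^{-1}\|_{C(\cX)}\le C\ell$.
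\end{lemma}

\begin{proof}
The operator $Z=(I-P)/2$ has norm at most $1$ on $C(\cX)$ and at most $1/2$ on $L^2(m)$. Therefore $\|PZ^j\|_{C(\cX)}\le\min\{1,\delta^{-C}2^{1-j}\}$. Now sum the series $(I+P)^{-1}=I-\frac12\sum_{j\ge0}PZ^j$.
\end{proof}

\begin{lemma}\label{lem:scaling}
Let $P$ be a Markov operator on $C(\cX)$ with $\|(I+P)^{-1}\|\le L$, where $L\ge1$. Let $P'$ be a real operator with $\|P'-P\|\le\tau$. If $L^2\tau$ is below an absolute constant, there is $w$ with $\|w\|_\infty\le2L\tau$ and $e^wP'(e^w)=1$.
\end{lemma}

\begin{proof}
The map $w\mapsto w-(I+P)^{-1}(e^wP'(e^w)-1)$ sends $0$ to a function of norm at most $L\tau$. On the ball of radius $2L\tau$, its derivative has norm $O(L(\tau+\|w\|_\infty))$, which is at most $1/2$. So it has a fixed point in this ball.
\end{proof}

\section{Convergence as $\eps\to0$}\label{sec:conv}

We state the result for all operators that are polynomially close to $T_\eps$, since this will cover the discretization.

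\begin{theorem}\label{thm:main}
For every $\kappa>0$ there is $\theta\in(\vartheta,1)$, depending only on $\kappa$ and the structural parameters, with the following property. Let $\theta'\in[\theta,1)$ not be the modulus of a resonance. There are $b,\eps_0>0$ such that for $\eps<\eps_0$, the operator $\tilde T=T_\eps$, and more generally every compact $\tilde T$ on $L^2(\mu)$ with $\|\tilde T-T_\eps\|\le\delta^\kappa$, satisfies:
\begin{enumerate}
\item[(i)] Every eigenvalue of modulus at least $\theta'$ lies within $\eps^b$ of a resonance.
\item[(ii)] For each resonance $z_0$ with $|z_0|>\theta'$, the number of eigenvalues within $\eps^b$ of $z_0$, counted with algebraic multiplicity, equals the multiplicity of $z_0$.
\item[(iii)] The Riesz projector $\tilde\Pi$ of these eigenvalues satisfies
\[
|\langle\varphi,\tilde\Pi\psi\rangle-\Pi_{z_0}(\varphi,\psi)|\le\eps^b\|\varphi\|_{\Lip}\|\psi\|_{\Lip}.
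\]
\end{enumerate}
\end{theorem}

In particular, apart from the simple eigenvalue $1$, the spectrum of $T_\eps$ stays in a fixed disc of radius less than one.

The proof compares two time scales. After a small multiple of $\ell$ steps, $T_\eps$ has made a density regular along unstable leaves (Proposition~\ref{prop:smooth}). If such a density is blurred once more, the effect is forgotten after the same number of steps (Proposition~\ref{prop:forget}). Between these two short windows, the blur can therefore be removed for arbitrarily long times. We fix
\[
\beta=\min\Big\{1,\frac{\alpha}{24\log\Lambda}\Big\},\qquad n=\lfloor\beta\ell\rfloor,\qquad r=\delta^{1-\alpha/24},\qquad R=\delta^{1-\alpha/8}.
\]
Then $\Lambda^nr\le\delta^{1-\alpha/12}\ll R$ and $R^{1+\alpha}\le\delta^{1+3\alpha/4}$.

\subsection{Regularity along unstable leaves}

\begin{proposition}\label{prop:smooth}
On $\cX$ we have $|\nabla^u\log u|\le C\delta^{\alpha-1}\ell^3$. Moreover, there is a structural $c_1>0$ such that
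\[
\|\nabla^uT^jT_\eps^nf\|_1\le\delta^{c_1-1}\|f\|_1\qquad\text{for all }j\ge0,\ f\in L^1(\mu).
\]
\end{proposition}

\begin{proof}
Let $w=\nabla^u\log u$, and let $f$ be $C^1$ near $\cX$. Since $\nabla_xk=-\nabla_yk$,
\[
\nabla^uGf(x)=w(x)Gf(x)-u(x)\int\pi_x\nabla_yk(x,y)\,u(y)f(y)\dd\mu(y).
\]
We replace $\pi_x$ by $\pi_y$ and apply \eqref{eq:ibp} to $y\mapsto k(x,y)u(y)f(y)$. This gives
\begin{equation}\label{eq:comm}
\nabla^uGf=G\nabla^uf+w\,Gf+G(wf)-G(Vf)+\mathcal Ef .
\end{equation}
The kernel of $\mathcal E$ is bounded by $C\eps^{-1}|x-y|^{1+\alpha}g(x,y)$. By Lemma~\ref{lem:kernel}, $\mathcal E$ has norm at most $C\delta^{\alpha-1}\ell^2$ on both $L^1$ and $L^\infty$.

For $f=1$, identity \eqref{eq:comm} says that $\|(I+G)w\|_\infty\le C\delta^{\alpha-1}\ell^2$. Lemma~\ref{lem:inverse} yields the first claim. Inserting it into \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:comm2}
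\|\nabla^uGf-G\nabla^uf\|_1\le C\delta^{\alpha-1}\ell^3\|f\|_1 .
\end{equation}

We have $\nabla^uTf(Fx)=(DF|_{E^u_x})^{-\top}\nabla^uf(x)$. Define a continuous family of norms on $\R^d$ by
\[
[\xi]_x=|\xi-\pi_x\xi|+\sum_{j\ge0}\lambda^{-j/2}\big|(DF^j|_{E^u_x})^{-\top}\pi_x\xi\big| ,
\]
and put $\|\xi\|_*=\int[\xi(x)]_x\dd\mu(x)$ for vector fields $\xi$. Then $\|\nabla^uTf\|_*\le\lambda^{1/2}\|\nabla^uf\|_*$. By uniform continuity of the norms and Lemma~\ref{lem:kernel}(b), $\|G\xi\|_*\le(1+o(1))\|\xi\|_*$. With \eqref{eq:comm2}, this gives
\[
\|\nabla^uT_\eps f\|_*\le\lambda^{1/3}\|\nabla^uf\|_*+C\delta^{\alpha-1}\ell^3\|f\|_1 .
\]
We use \eqref{eq:Gbounds} for the first step and iterate. The result is
\[
\|\nabla^uT_\eps^nf\|_1\le C\big(\lambda^{n/3}\delta^{-1}\ell+\delta^{\alpha-1}\ell^3\big)\|f\|_1 .
\]
Applying $T^j$ costs at most a factor $C_0$. So any $c_1<\min\{\alpha,\beta|\log\lambda|/3\}$ will do.
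\end{proof}

\subsection{A local model for the blur}

For $x\in\cX$ let $m_x(\mathrm d\sigma)=u(x+\sigma)\nu_x(\mathrm d\sigma)$. For $v\in\R^d$, let $\mathsf P_x(v)$ be the probability measure on $E^u_x\times\Sigma_x$ proportional to
\[
e^{-|a+\sigma-v|^2/\eps}\dd a\,m_x(\mathrm d\sigma).
\]
This model is exactly translation invariant in the unstable direction, and it leaves the fractal $\nu_x$ untouched.

\begin{lemma}\label{lem:model}
Let $x,\bar y\in\cX$ satisfy $|\bar y-x|\le R$ and $|\bar y-x-v|\le CR^{1+\alpha}$. Then $y\sim g(\bar y,\cdot)\mu$ and $(a,\sigma)\sim\mathsf P_x(v)$ can be coupled so that, with probability at least $1-\delta^{\alpha/2}$, we have $y=Y_x(a,\sigma)$ and $|y-\bar y|\le\delta\ell$.
\end{lemma}

\begin{proof}
Consider the set of $y=Y_x(a,\sigma)$ with $|y-\bar y|\le\delta\ell$. On this set $|a|+|\sigma|\le CR$. By \eqref{eq:flat}, Proposition~\ref{prop:smooth} and (F1), respectively,
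\begin{gather*}
\big||y-\bar y|^2-|a+\sigma-v|^2\big|\le C\eps\ell\delta^{3\alpha/4},\\
|\log u(y)-\log u(x+\sigma)|\le C\ell^3\delta^{7\alpha/8},\qquad |\log\rho_x(a,\sigma)|\le CR .
\end{gather*}
On this set, therefore,
\[
g(\bar y,y)\,\mu(\mathrm dy)=(1+O(\delta^{2\alpha/3}))\,u(\bar y)\,e^{-|a+\sigma-v|^2/\eps}\dd a\,m_x(\mathrm d\sigma).
\]
Outside the set, the left side has negligible mass. So does the model measure on the right: there $|a+\sigma-v|\ge\delta\ell/2$ by \eqref{eq:flat}, while $u\le\delta^{-C}$ and $\nu_x(\Sigma_x)\le C$. Normalizing and taking a maximal coupling proves the lemma.
\end{proof}

\subsection{Loss of memory}

\begin{proposition}\label{prop:forget}
There is a structural $c_2>0$ such that, for all $f$ that are $C^1$ near $\cX$,
\[
\|T_\eps^n(I-G)f\|_1\le\delta^{c_2}\|f\|_1+C\delta\ell\|\nabla^uf\|_1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one plaque.} We may assume that $f$ is real. Let $\varphi$ be a real Borel function with $|\varphi|\le1$, and put $\chi=(I-G)K_\eps^n\varphi$. By duality we must bound $\langle f,\chi\rangle$. We will show that, for some structural $c>0$, every $x\in\cX$, and every Lipschitz $\omega$ on $E^u_x$ supported in $\{|a|\le r\}$,
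\begin{equation}\label{eq:plaque}
\Big|\int\omega(a)\chi(Y_x(a,0))\dd a\Big|\le C\delta^c\|\omega\|_1+C\delta\ell\|\nabla\omega\|_1 .
\end{equation}
This suffices. Take a smooth partition of unity $(\phi_i)$ with bounded overlap, supports of diameter $r/C$, and $|\nabla\phi_i|\le C/r$. Disintegrate $\mu$ near $\operatorname{supp}\phi_i$ by (F1). On each plaque that meets this support, choose $x$ in the intersection, and apply \eqref{eq:plaque} to $f\phi_i$ times the conditional density. Integrating over the plaques and summing over $i$ gives
\[
|\langle f,\chi\rangle|\le C(\delta^c+\delta\ell/r)\|f\|_1+C\delta\ell\|\nabla^uf\|_1 ,
\]
and $\delta\ell/r=\ell\delta^{\alpha/24}$.

\emph{Step 2: two chains and their models.} Let $y=Y_x(a,0)$ with $|a|\le r$. Consider the Markov chain with transitions $y_t\sim g(Fy_{t-1},\cdot)\mu$. Then
\[
\chi(y)=\E^{(1)}\varphi(y_n)-\E^{(2)}\varphi(y_n),
\]
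where the first chain starts at $y_0=y$, and the second starts at $y_0\sim g(y,\cdot)\mu$. The \emph{jumps} are $J_0=y_0-y$ and $J_t=y_t-Fy_{t-1}$.

Let $x_t=F^tx$. The model chains have transitions
\[
(a_t,\sigma_t)\sim\mathsf P_{x_t}(v_t),\qquad v_t=DF(x_{t-1})(a_{t-1}+\sigma_{t-1}).
\]
Put $v_0=a$. The first model starts at $(a,0)$, and the second starts at $(a_0,\sigma_0)\sim\mathsf P_x(v_0)$. Write
\[
\xi_t=a_t+\sigma_t-v_t=\xi^u_t+\xi^s_t\in E^u_{x_t}\oplus E^s_{x_t}.
\]
As long as all jumps are at most $\delta\ell$, the points $y_t$ and $Fy_{t-1}$ stay within $C\Lambda^nr\le R$ of $x_t$. By \eqref{eq:flat} and Taylor's formula, Lemma~\ref{lem:model} then applies at each step. So each chain can be coupled with its model such that, with probability at least $1-(n+1)\delta^{\alpha/2}$,
\begin{equation}\label{eq:coupled}
y_t=Y_{x_t}(a_t,\sigma_t)\quad\text{and}\quad|\xi_t-J_t|\le CR^{1+\alpha}\qquad(0\le t\le n).
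\end{equation}
By translation invariance, the law of $(\sigma_t,\xi_t)_t$ does not depend on $a$. Moreover,
\begin{equation}\label{eq:solve}
\sigma_t=\sum_{j\le t}DF^{t-j}\xi_j^s,\qquad a_n=DF^n(a+\zeta),\qquad \zeta=\sum_{t\le n}DF^{-t}\xi^u_t .
\end{equation}

\emph{Step 3: the jumps are of size $\delta$ on average.} The expectation of $\exp(\sum_t|J_t|^2/2\eps)$ equals $(T^{-1}H)^n1(y)$ for the first chain and $H(T^{-1}H)^n1(y)$ for the second. We estimate the outermost $H$ from $L^2$ to $L^\infty$, and the others on $L^2$. By Lemma~\ref{lem:kernel}, both expectations are at most $C\delta^{-2D-d}C_d^n$.

Let $A=2(2D+d+\log C_d+1)$. Since $n\le\ell$, Markov's inequality shows that $\sum_t|J_t|^2\le A\ell\eps$ except with probability $C\delta$. Together with \eqref{eq:coupled}, each model satisfies
\begin{equation}\label{eq:energy}
\sum_{t\le n}|\xi_t|^2\le3A\ell\eps\qquad\text{with probability at least }1-\delta^{\alpha/3}.
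\end{equation}
On this event, $|\zeta|\le C\delta\ell$.

\emph{Step 4: averaging in the unstable direction.} Let $\Phi(a,\sigma)=\varphi(Y_{x_n}(DF^na,\sigma))$, extended by zero where this is undefined. Put $\Psi(\sigma)=\int\omega(a)\Phi(a,\sigma)\dd a$, so that $|\Psi|\le\|\omega\|_1$. For $i=1,2$, we obtain from \eqref{eq:coupled}--\eqref{eq:energy} that
\begin{align*}
\int\omega(a)\,\E^{(i)}\varphi(y_n)\dd a
&=\E^{(i)}\int\omega(a-\zeta)\Phi(a,\sigma_n)\dd a+O(\delta^{\alpha/3}\|\omega\|_1)\\
&=\E^{(i)}\Psi(\sigma_n)+O\big(\delta^{\alpha/3}\|\omega\|_1+\delta\ell\|\nabla\omega\|_1\big).
\end{align*}
It remains to compare the two expectations of $\Psi(\sigma_n)$.

\emph{Step 5: an exchange identity.} Integrating out $a_t$ shows that $(\sigma_t)$ is a Markov chain in its own right. Its transition law is proportional to
\[
\exp\big(-|\sigma_t-DF\sigma_{t-1}|_t^2/\eps\big)\,m_{x_t}(\mathrm d\sigma_t).
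\]
Here $|\cdot|_t=\dist(\cdot,E^u_{x_t})$ is a Euclidean norm on $E^s_{x_t}$, with inner product $(\cdot,\cdot)_t$. Let $(\sigma_t)$ and $(\sigma_t')$ be independent, and distributed as in the first and the second model. Put
\[
d_t=\sigma_t-\sigma_t',\qquad s_t=(DFd_{t-1},d_t)_t/\eps .
\]
Given the past, let $q$ be the density of $(\sigma_t,\sigma'_t)$ with respect to $m_{x_t}\otimes m_{x_t}$. Let $\hat q$ be the same density with its arguments exchanged. Expanding the squares gives $\hat q=e^{-2s_t}q$. If $\Theta$ is bounded and antisymmetric, then $\Theta\tanh s_t$ is symmetric, and so
\[
\int\Theta q=\frac12\int\Theta\,(q-\hat q)=\frac12\int\Theta\tanh(s_t)\,(q+\hat q)=\int\Theta\tanh(s_t)\,q .
\]
We apply this for $t=1,\dots,n$ to $\Theta=\Psi_t(\sigma_t)-\Psi_t(\sigma'_t)$, where $\Psi_t(\sigma)=\E[\Psi(\sigma_n)\mid\sigma_t=\sigma]$. The result is
\begin{equation}\label{eq:tanh}
\E\big[\Psi(\sigma_n)-\Psi(\sigma_n')\big]=\E\Big[\big(\Psi(\sigma_n)-\Psi(\sigma'_n)\big)\prod_{t=1}^n\tanh s_t\Big].
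\end{equation}

Suppose that the bound in \eqref{eq:energy} holds for both models. By \eqref{eq:solve} and Young's convolution inequality, $\sum_t|s_t|\le\Lambda\sum_t|d_t|^2/\eps\le A'\ell$ with a structural $A'$. The inequality of arithmetic and geometric means and the concavity of $\tanh$ on $[0,\infty)$ give
\[
\prod_{t=1}^n|\tanh s_t|\le\tanh(A'\ell/n)^n\le\tanh(2A'/\beta)^n\le C\delta^{c'},\qquad c'=\beta\,|\log\tanh(2A'/\beta)| .
\]
So \eqref{eq:tanh} is at most $C(\delta^{c'}+\delta^{\alpha/3})\|\omega\|_1$ in modulus. This proves \eqref{eq:plaque}.
\end{proof}

By Propositions~\ref{prop:smooth} and~\ref{prop:forget}, the operator $T_\eps^n(I-G)T^jT_\eps^n$ has norm at most $\delta^{c_2}+C\ell\delta^{c_1}$ on $L^1$. Its norm on $L^\infty$ is at most $2$. Interpolation gives a structural $c_0\in(0,1/2]$ with
\begin{equation}\label{eq:key}
\sup_{j\ge0}\big\|T_\eps^n(I-G)T^jT_\eps^n\big\|_{L^2\to L^2}\le\delta^{c_0}.
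\end{equation}

\subsection{Convergence of the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\kappa\le c_0$. Fix $\vartheta_1\in(\vartheta,\sqrt\vartheta)$ that is not the modulus of a resonance. Let $p$ be the monic polynomial of least degree for which $p\cR$ is holomorphic on $|z|\ge\vartheta_1$. Put $B=4D+2d+5$.

\emph{Step 1: an interpolation estimate.} Let $f(z)=\sum_{j\ge0}z^{-j-1}f_j$ take values in a Banach space, with $\sup_j\|f_j\|\le\delta^q$ for some $q\in[0,1]$. Suppose that $pf$ extends holomorphically to $|z|\ge\vartheta_1$, and that $\|pf\|\le\delta^{-B}$ on $|z|=\vartheta_1$.

For $e^{1/\ell}\le|z|\le2$, the series gives $\|pf\|\le C\ell\delta^q$. Let $\theta\in(\sqrt\vartheta,1)$ and $s=2\log\theta/\log\vartheta$. Hadamard's three circles theorem gives $\|pf\|\le C\ell\delta^{q-(B+1)s}$ for $\theta\le|z|\le2$. In this region also $|z|^{-2n}\le\delta^{-2|\log\theta|}$. We fix $\theta$ so close to $1$ that $(B+1)s+2|\log\theta|<\kappa/8$. Then
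\begin{equation}\label{eq:interp}
\|z^{-2n}p(z)f(z)\|\le\delta^{q-\kappa/8}\qquad(\theta\le|z|\le2).
\end{equation}

\emph{Step 2: an approximate resolvent.} Define
\[
S(z)=\sum_{k=0}^{2n-1}z^{-k-1}T_\eps^k+z^{-2n}T_\eps^n\cR(z)T_\eps^n,\qquad E(z)=T_\eps^n(I-G)T\cR(z)T_\eps^n .
\]
In both expressions, the factor to the right of $\cR$ and the transpose of the factor to its left map $L^2$ into $\Lip(\cX)$. By \eqref{eq:Gbounds}, they do so with norm at most $C\delta^{-2D-d-2}$. By (F4), $S$ and $E$ therefore extend meromorphically as operators on $L^2$, and Step~1 applies. We use it with $q=0$ for $T_\eps^n\cR T_\eps^n$, and with $q=c_0$ for $E$, which is allowed by \eqref{eq:key}. This gives
\[
\|pS\|\le2\delta^{-\kappa/8},\qquad\|z^{-2n}pE\|\le\delta^{7\kappa/8}\qquad(\theta\le|z|\le2).
\]
Since $z-T_\eps=(z-T)+(I-G)T$, we have for $|z|>1$, and hence by continuation,
\[
(z-\tilde T)S(z)=I+Z(z),\qquad Z=z^{-2n}E+(T_\eps-\tilde T)S .
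\]
Suppose that $\theta\le|z|\le2$ and $|p(z)|\ge\delta^{\kappa/8}$. Then $\|S\|\le2\delta^{-\kappa/4}$ and $\|Z\|\le3\delta^{3\kappa/4}$. So $z-\tilde T$ is onto, and it is invertible because $\tilde T$ is compact. Moreover,
\begin{equation}\label{eq:resolvent}
\|(z-\tilde T)^{-1}-S(z)\|\le C\delta^{\kappa/2}.
\end{equation}
As $\|\tilde T\|<2$, every eigenvalue of modulus at least $\theta$ satisfies $|p(z)|<\delta^{\kappa/8}$. This proves (i).

\emph{Step 3: multiplicities.} Let $z_0$ be a resonance of multiplicity $m$ with $|z_0|>\theta'$. We integrate \eqref{eq:resolvent} over a small fixed circle around $z_0$, and obtain
\[
\|\tilde\Pi-\operatorname{Res}_{z_0}S\|\le C\delta^{\kappa/2}.
\]
By \eqref{eq:res}, the bilinear form of $\operatorname{Res}_{z_0}S$ is $\Pi_{z_0}(K_\eps^n\varphi,T^{-2n}T_\eps^n\psi)$, which has rank at most $m$. An operator at distance less than $1$ from the projector $\tilde\Pi$ is injective on the range of $\tilde\Pi$. Hence $\operatorname{rank}\tilde\Pi\le m$.

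Now let $\|\varphi\|_{\Lip},\|\psi\|_{\Lip}\le1$. Since $\|T^{\pm t}\|_{\Lip}\le C\Lambda^t$, a telescoping sum and \eqref{eq:Gbounds} give
\[
\|T_\eps^n\psi-T^n\psi\|_\infty+\|K_\eps^n\varphi-T^{-n}\varphi\|_\infty\le C\delta\ell\Lambda^n\le\delta^{1/2}.
\]
So \eqref{eq:interp} applies, with $q=1/2$, to
\[
f(z)=\langle K_\eps^n\varphi,\cR(z)T_\eps^n\psi\rangle-\langle T^{-n}\varphi,\cR(z)T^n\psi\rangle .
\]
By \eqref{eq:res}, the residue of $z^{-2n}f$ at $z_0$ is $\langle\varphi,(\operatorname{Res}_{z_0}S)\psi\rangle-\Pi_{z_0}(\varphi,\psi)$. This proves (iii).

Finally, choose $\varphi_1,\dots,\varphi_m$ and $\psi_1,\dots,\psi_m$ such that the matrix $(\Pi_{z_0}(\varphi_i,\psi_j))$ is invertible. By (iii), $\operatorname{rank}\tilde\Pi\ge m$ for small $\eps$. This proves (ii).
\end{proof}

\section{Convergence of the discretized operator}\label{sec:data}

Let $x_{k+1}=Fx_k$, and let $\mu^N=\frac1N\sum_{k=1}^N\delta_{x_k}$ be the empirical measure. The discrete entropic transfer operator of \cite{JMS} is
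\[
(T^{N,\eps}h)_k=\sum_{j=1}^N\Gamma_{jk}h_j ,
\]
where $\Gamma$ is the doubly stochastic matrix obtained by rescaling the rows and columns of $(k(x_{j+1},x_k))_{j,k=1}^N$.

\begin{theorem}\label{thm:data}
For every $\eta\in(0,1]$ there is $\theta<1$, depending only on $\eta$ and the structural parameters, such that the following holds for $\mu$-almost every $x_1$. Let $N_0\ge\eps^{-(D+\eta)/2}$ be an integer, and let $N$ minimize $|x_{N+1}-x_1|$ over $N_0\le N<2N_0$. Then $T^{N,\eps}$ satisfies conclusions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} for all sufficiently small $\eps$, uniformly in $N_0$.
\end{theorem}

With $N\approx\delta^{-D}$ points, the lightest balls of radius $\delta$ are just guaranteed a bounded expected number of data points. The theorem says that an arbitrarily small additional power is enough. This extends the condition $N\gg\eps^{-d/2}$, found in \cite{JMS} for rotations of the $d$-torus.

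The measures $\mu^N$ and $F_\#\mu^N$ differ in one atom. We control the effect of this on the transport plan by an elementary lemma.

\begin{lemma}\label{lem:matrix}
Let $M$ be a positive square matrix with unit row sums, whose column sums $c_k$ satisfy $\sum_k|c_k-1|\le\tau$. Let $\Gamma_{jk}=M_{jk}e^{a_j-b_k}$ be doubly stochastic. Then $\sum_j|\Gamma_{jk}-M_{jk}|\le2\tau$ for every $k$.
\end{lemma}

\begin{proof}
Let $\Delta=\Gamma-M$, and write $\Delta(I,J)$ for the sum of its entries over $I\times J$. For $s\in\R$, put $I=\{j:a_j>s\}$ and $J=\{k:b_k>s\}$. The entries of $\Delta$ are positive on $I\times J^c$ and negative on $I^c\times J$. The rows of $\Delta$ sum to zero, so
\[
|\Delta|(I,J^c)+|\Delta|(I^c,J)=\Delta(I,J^c)-\Delta(I^c,J)=\sum_{k\in J}(c_k-1)\le\tau .
\]
Fix $k$. The choice $s=b_k$ covers the entries of column $k$ with $a_j>b_k$. A slightly smaller $s$ covers those with $a_j<b_k$.
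\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Put $\kappa=\eta/(2D+4)$. Let $\varrho$ be the power of $2$ with $\delta^{1+\kappa}/2<\varrho\le\delta^{1+\kappa}$.

\emph{Step 1: equidistribution.} Take the Voronoi cells of a maximal $\varrho$-separated subset of $\cX$. Choose $k_0\le C\ell$ such that cylinders on $[-k_0,k_0]$ have diameter at most $\varrho/10$, and assign each cylinder to a Voronoi cell that it meets. Up to null sets, this partitions $\cX$ into unions $Q$ of cylinders, with diameter at most $3\varrho$ and $\mu(Q)\ge C^{-1}\varrho^D$. We claim that almost surely, for all small $\eps$, all $Q$, and all $N\ge\delta^{-D-\eta}$,
\begin{equation}\label{eq:equi}
|\mu^N(Q)/\mu(Q)-1|\le C\delta^\kappa .
\end{equation}

To see this, split $\{1,\dots,N\}$ into $m=\lceil\ell^2\rceil$ arithmetic progressions of step $m$. Consider one of them, of length $J$. By (F3), the joint law of the variables $1_Q(x_k)$ along it is at most $(1+Ce^{-(m-2k_0)/C})^J$ times the product law. Since $e^{-(m-2k_0)/C}$ is negligible, Chernoff's bound shows that a relative deviation larger than $\delta^\kappa$ has probability at most $2\exp(-J\delta^{2\kappa}\mu(Q)/4)$.

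For $N=\delta^{-D-\eta}$ we have $N\delta^{2\kappa}\varrho^D\ge C^{-1}\delta^{-\eta/2}$. So the sum of these probabilities over all progressions, cells and admissible $N$ is negligible. The partition depends only on the dyadic number $\varrho$, which determines $\delta$ up to a bounded factor. The Borel--Cantelli lemma proves the claim.

Applying \eqref{eq:equi} to $N_0$ and $2N_0$ shows that the cell of $x_1$ is visited at a time in $(N_0,2N_0]$. So the index $N$ of the theorem satisfies $|x_{N+1}-x_1|\le3\varrho$.

Since $\mu$ has no atoms, we can split each cell into sets $V_k$ of equal measure, one for each data point $x_k$ in the cell. Then $N\mu(V_k)=1+O(\delta^\kappa)$ and $V_k\subset B(x_k,4\varrho)$.

\emph{Step 2: rescaling the kernel.} Let $x,x',y,y'\in\cX$ with $|x-x'|,|y-y'|\le C\varrho$. Lemma~\ref{lem:kernel}(b) gives
\begin{equation}\label{eq:compare}
|g(x',y')-g(x,y)|\le C\delta^\kappa\ell\,g(x,y)+\delta .
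\end{equation}
Indeed, if $|x-y|\le2\delta\ell$, we use the gradient bound, and otherwise both values are negligible.

Let $P'f=\int g(\cdot,y)f(y)\dd\mu^N(y)$ and $f_N=P'1$. By \eqref{eq:compare}, $f_N=1+O(\delta^\kappa\ell)$ on $\cX$. Lemma~\ref{lem:inverse} applies to $P=f_N^{-1}P'$, with $m=f_N\mu^N$ and kernel $g(x,y)/(f_N(x)f_N(y))$. Lemma~\ref{lem:scaling} then gives $w$ with $\|w\|_\infty\le C\delta^\kappa\ell^2$ such that $\tilde g(x,y)=e^{w(x)+w(y)}g(x,y)$ satisfies
\[
\int\tilde g(x,y)\dd\mu^N(y)=1\qquad\text{for all }x\in\cX .
\]
The matrix $M_{jk}=\tilde g(x_{j+1},x_k)/N$ thus has unit row sums. By symmetry of $\tilde g$, its column sums satisfy
\[
c_k-1=\big(\tilde g(x_{N+1},x_k)-\tilde g(x_1,x_k)\big)/N .
\]
By \eqref{eq:compare}, $\sum_k|c_k-1|\le C\delta^\kappa\ell^2$. The matrix $\Gamma$ is a rescaling of $M$, so Lemma~\ref{lem:matrix} gives
\begin{equation}\label{eq:columns}
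\max_k\sum_j|\Gamma_{jk}-M_{jk}|\le C\delta^\kappa\ell^2 .
\end{equation}

\emph{Step 3: extension to $L^2(\mu)$.} Let $\tilde T$ have the kernel $\Gamma_{jk}/\mu(V_j)$ for $(x,y)\in V_j\times V_k$. That is, $\tilde T$ averages over the sets $V_j$, applies $T^{N,\eps}$, and extends the result by constants. It has the same nonzero eigenvalues as $T^{N,\eps}$, with the same multiplicities.

The kernel of $T_\eps$ is $g(Fx,y)$. By \eqref{eq:compare} and \eqref{eq:columns}, $\|\tilde T-T_\eps\|_{L^\infty\to L^\infty}\le C\delta^\kappa\ell^2$. Both operators have norm at most $2$ on $L^1$. Interpolation gives $\|\tilde T-T_\eps\|_{L^2\to L^2}\le\delta^{\kappa/3}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{A counterexample --- analysis of a horseshoe}\label{sec:horseshoe}

\subsection{The system}

Let $e_1,e_2\in\R^2$ be unit vectors with $e_1\cdot e_2=1/2$, and let $0<\lambda\le1/3$. Let $\cX$ be the set of points
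\[
x=e_1\sum_{j\ge0}\lambda^js_j+e_2\sum_{j\ge0}\lambda^js_{-1-j},\qquad s\in\{\pm1\}^\Z .
\]
Let $F$ be the shift $(Fs)_j=s_{j+1}$, and let $\mu$ be the uniform Bernoulli measure. In the basis $e_1,e_2$, the map is $(p,q)\mapsto((p-s_0)/\lambda,\lambda q+s_0)$. So this is an area preserving affine horseshoe with its measure of maximal entropy.

We say that $s_j$ and $s_{-1-j}$ are the digits of \emph{level} $j$. Up to $O(\lambda^k)$, a Lipschitz function depends only on the levels below $k$. Hence correlations decay like $O(\lambda^{j/2})$, and $1$ is the only resonance in $|z|>\sqrt\lambda$.

\subsection{Spectrum of the regularized transfer operator}

\begin{theorem}\label{thm:horseshoe}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $0<\rho\le(\gamma-\gamma^2)/2$, and let $\lambda$ be sufficiently small, depending on $\rho$. Then for every $n\ge1$ and $\eps=\lambda^{2n}$, the operator $T_\eps$ has exactly one eigenvalue in each of the $2n+1$ components of
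\[
\{z:\ |z^{2n+1}-\gamma|<\rho\}.
\]
In particular, its spectral gap is $O(1/|\log\eps|)$ along this sequence, and every point of the unit circle is a limit of eigenvalues.
\end{theorem}

This is the spectral signature of an approximate cycle of length $2n+1$. It arises as follows. A digit enters at the finest resolved unstable position and is shifted through $2n+1$ positions. It then reaches the finest resolved stable position, where the blur copies it back with correlation $\gamma$. For an SRB measure, translation invariance along unstable leaves prevents this copying. By the convergence theorem of \cite{JMS}, the spurious eigenvalues persist in $T^{N,\eps}$ for all large $N$.

\begin{proof}
\emph{Step 1: one level.} Let $G_*$ be the entropic Markov operator, with parameter $1$, for the uniform measure on the four points $se_1+s'e_2$. Changing one sign costs $4$. Changing both costs $12$ if $s=s'$, and $4$ if $s=-s'$.

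The matrix $G_*$ is symmetric, and it is invariant under $(s,s')\mapsto(-s,-s')$ and $(s,s')\mapsto(s',s)$. So the product $ss'$ is preserved with a probability $\omega\in(0,1)$ that does not depend on the starting point. The functions $s+s'$, $s-s'$ and $ss'$ are then eigenfunctions, with eigenvalues $\omega\tanh6$, $\omega\tanh2$ and $2\omega-1$. Consequently,
\begin{equation}\label{eq:copy}
G_*s'=\gamma's'+\gamma s,\qquad \gamma=\tfrac\omega2(\tanh6-\tanh2)>0,\quad\gamma'=\tfrac\omega2(\tanh6+\tanh2).
\end{equation}

Let $G_0$ be the Markov operator that keeps the levels below $n$, applies $G_*$ to level $n$, and averages over the levels above $n$. Call the set of points that share their levels below $n$ a \emph{cell}. The kernel $g_0$ of $G_0$ vanishes between different cells. Within a cell, $g_0(x,y)=v(x)k_*(x,y)v(y)$. Here $k_*$ is the Gaussian kernel of the level $n$ digits, and $v$ is $2^n$ times the scaling function of $G_*$.

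\emph{Step 2: comparison of $G$ with $G_0$.} In this proof, constants do not depend on $n$ or $\lambda$. Within a cell, $k=(1+O(\lambda))k_*$. If $x$ and $y$ first differ at level $n-i$ with $i\ge1$, then $k(x,y)\le\exp(-\lambda^{-2i}/2)$. For given $x$, such points $y$ have measure at most $4^{i-n}$. So the operator with kernel $v(x)k(x,y)v(y)$ is within $C\lambda$ of $G_0$ on $C(\cX)$.

On the range of $G_0$, the inverse of $I+G_0$ is the fixed matrix $(I+G_*)^{-1}$. Since $(I+G_0)^{-1}=I-(I+G_0)^{-1}G_0$, we get $\|(I+G_0)^{-1}\|\le C$. Lemma~\ref{lem:scaling} and uniqueness of the entropic plan give $u=(1+O(\lambda))v$.

We now work on the invariant space $L^2_0$ of functions with mean zero. It has the orthonormal basis $\chi_S=\prod_{j\in S}s_j$, where $S\subset\Z$ is finite and nonempty. Let $\lev S$ be the largest level in $S$. Let $P_{\ge j}$ be the projection onto the span of the $\chi_S$ with $\lev S\ge j$. Define
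\[
\Omega\chi_S=4^{-\max\{n-\lev S,\,0\}}\chi_S .
\]
Then $P_{\ge n-i}\le4^i\Omega$ for $0\le i\le n$, and $G_0$ commutes with $\Omega$.

Consider the Dirichlet form
\[
\langle\bar f,(I-G)f\rangle=\frac12\iint g(x,y)|f(x)-f(y)|^2\dd\mu(x)\dd\mu(y).
\]
Pairs in the same cell contribute $(1+O(\lambda))\langle\bar f,(I-G_0)f\rangle$, and $0\le I-G_0\le P_{\ge n}$. The integral of $|f(x)-f(y)|^2$ over pairs that agree below level $j$ equals $2\cdot4^{-j}\|P_{\ge j}f\|^2$. So pairs that first differ at level $n-i$ contribute at most $C4^i\exp(-\lambda^{-2i}/2)\|P_{\ge n-i}f\|^2$. Summing over $i$ gives $|\langle\bar f,(G-G_0)f\rangle|\le C\lambda\langle\bar f,\Omega f\rangle$. Since $G-G_0$ is self-adjoint,
\begin{equation}\label{eq:form}
G-G_0=\Omega^{1/2}\Delta\,\Omega^{1/2}\qquad\text{with }\|\Delta\|\le C\lambda .
\end{equation}

\emph{Step 3: the spectrum of $T_*=G_0T$.} Put $L=2n+1$. We have $T\chi_S=\chi_{S-1}$. So the range of $T_*$ is spanned by functions $\chi_S$ with $S\subset[-1-n,n]$, and $T_*\chi_S=0$ if $-1-n\in S$.

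Let $P$ be the projection onto the span of the $\chi_S$ with $S\subset[-n,n]$, and let $U=PT_*$ on this span. Then $T_*^2=T_*PT_*$, and $T_*$ has the same nonzero eigenvalues as $U$, with the same multiplicities. Moreover,
\begin{equation}\label{eq:Tstar}
(z-T_*)^{-1}=z^{-1}+z^{-2}T_*+z^{-2}T_*(z-U)^{-1}PT_* .
\end{equation}
By \eqref{eq:copy}, $U$ rotates $S$ cyclically by one step within $[-n,n]$. It multiplies by $\gamma$ whenever an element \emph{wraps} from $-n$ to $n$. Hence $U^L\chi_S=\gamma^{|S|}\chi_S$. The sets with $|S|=1$ give the $L$ roots of $z^L=\gamma$ as simple eigenvalues. All other eigenvalues satisfy $|z|^L\le\gamma^2$.

\emph{Step 4: a resolvent bound that is uniform in $n$.} Let $|z^L-\gamma|=\rho$. Then $\gamma/2\le|z|<1$, and $|z^L-\gamma^m|\ge\rho$ for all $m\ge1$. On the span of the $\chi_S$ with $|S|=m$,
\[
(z-U)^{-1}=(z^L-\gamma^m)^{-1}\sum_{t=0}^{L-1}z^{L-1-t}U^t .
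\]
So the entries of $\Omega^{1/2}(z-U)^{-1}\Omega^{1/2}$ are bounded in modulus by those of the nonnegative matrix $\rho^{-1}\sum_{t\ge0}\Omega^{1/2}U^t\Omega^{1/2}$.

Fix $S$. Let $S_t$ be its rotation by $t\in\Z$ steps, and let $\mathcal W=\{t:n\in S_t\}$ be the set of wrap times. Then $n-\lev S_t=\dist(t,\mathcal W)$. Also $U^t\chi_S=\gamma^{N_t}\chi_{S_t}$ for $t\ge0$, where $N_t$ counts the wrap times in $(0,t]$. Between two consecutive wrap times, $N_t$ is constant and $2^{-\dist(t,\mathcal W)}$ sums to at most $3$. Therefore
\[
\sum_{t\ge0}\gamma^{N_t}2^{-\dist(t,\mathcal W)}\le\frac3{1-\gamma}.
\]
This bounds the column sums of the matrix. The same argument backwards in time bounds its row sums. Schur's test gives $\|\Omega^{1/2}(z-U)^{-1}\Omega^{1/2}\|\le C/\rho$.

A shift changes $\lev S$ by at most one, so $\|\Omega^{\pm1/2}T\Omega^{\mp1/2}\|\le2$. The same bound holds for $T_*$. With \eqref{eq:Tstar}, we conclude that
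\begin{equation}\label{eq:BS}
\|\Omega^{1/2}T(z-T_*)^{-1}\Omega^{1/2}\|\le C/\rho .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{eq:form} and \eqref{eq:BS}, the operator $(G-G_0)T(z-T_*)^{-1}$ is similar to one of norm at most $C\lambda/\rho$, which is less than $1$ for small $\lambda$. So none of the compact operators $T_*+t(G-G_0)T$ with $0\le t\le1$ has spectrum on the curves $|z^L-\gamma|=\rho$. The number of eigenvalues inside each curve is therefore independent of $t$. At $t=0$ it is one, and at $t=1$ the operator is $T_\eps$.
\end{proof}

\section{Comparison to other methods}\label{sec:comp}

\subsection{Smooth noise}

Stability of resonances under random perturbations is known for expanding maps \cite{BY} and for Anosov maps \cite{BKL,GL06}. The results for Anosov maps concern noise that is regular in the ambient space. They apply the perturbation theory of Keller and Liverani \cite{KL} on anisotropic Banach spaces, and for smooth maps they reach resonances of small modulus. We do not know of such a space on which the entropic blur of a singular measure is well behaved.

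The approximate resolvent in Section~\ref{sec:conv} is in the spirit of \cite{KL}, with \eqref{eq:key} replacing a uniform Lasota--Yorke inequality. The time scale $|\log\eps|$ is familiar from the dissipation time of noisy maps \cite{FNW}. Identity \eqref{eq:tanh} is a version of the duplicate variable method of statistical mechanics, as in \cite{Leb}.

\subsection{Ulam's method}

Blank and Keller \cite{BK} showed that Ulam's method can produce spurious eigenvalues for hyperbolic maps, including the cat map. Theorem~\ref{thm:horseshoe} shows that a Gaussian kernel and exact preservation of $\mu$ do not by themselves prevent spurious eigenvalues, even next to the unit circle. The cyclic action of $T_*$ on tensor factors resembles the Walsh model of the open baker's map \cite{NZ}. Steps~4 and~5 of that proof use the Birman--Schwinger principle, in the manner of Kato's smooth perturbations \cite{Kato}.

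\subsection{Dynamic mode decomposition and diffusion maps}

Extended dynamic mode decomposition converges to resonances for analytic expanding circle maps \cite{SBJ,Wor}. Its matrices are not Markov. The residual methods of Colbrook and Townsend \cite{CT} avoid spurious eigenvalues for the spectrum on $L^2$, which in our setting is the unit circle. Wormell and Reich \cite{WR} proved spectral convergence for Sinkhorn normalized diffusion maps as the bandwidth vanishes. They consider smooth densities on a torus and no underlying map.

\section{Conclusion}

On a hyperbolic attractor, the large eigenvalues of the entropic transfer operator are the resonances of the deterministic system. They can be computed from one trajectory, whose length is governed by the dimension of the measure. This relies on the smoothness of the measure along unstable leaves, and the horseshoe shows that exponential mixing cannot replace it.

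Our results have three limitations. First, the radius $\theta$ produced by the proof is close to one, and we have not optimized it. It does not depend on the rate of mixing, so the annulus captures all modes that are sufficiently slow compared with the local hyperbolicity. For a rapidly mixing map, however, the annulus may contain only the resonance $1$, and the theorem then gives the uniform gap. Second, Theorem~\ref{thm:data} cuts the trajectory at a close return, and we do not treat arbitrary lengths or independent samples. Third, flows such as the Lorenz system are not covered, since they have a neutral direction and need not be uniformly hyperbolic.

It would also be interesting to know whether the gap closes for typical Gibbs measures that are singular along both the stable and the unstable leaves.

\end{document}
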